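\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\fol}{\mathcal F}
\newcommand{\Lie}{\mathfrak}
\newcommand{\ov}{\overline}
\newcommand{\cover}{\widetilde}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Zar}{Zar}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{mainthm}[equation]{Main Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{eg}[equation]{Example}

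\newcounter{step}[section]
\newenvironment{step}{\refstepcounter{step}\par\medskip\noindent
 \em Step \thestep.\ }{\unskip\upshape}

\begin{document}

\title[Foliation-preserving maps]{Foliation-preserving maps between homogeneous spaces of general Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected subgroup $X$ of a Lie group $G$ foliates every finite-volume quotient $\Gamma\backslash G$. Consider a continuous map between two such spaces that sends leaves into leaves. If the domain has a dense leaf, and no factor of type $\SO(n,1)$ or $\SU(n,1)$, we show that the map is transversely affine, up to twisting by compact tori. Nothing further is required of the groups, the subgroups, or the lattices. Each excluded type admits a counterexample. For solvmanifolds we classify the maps completely, which removes the covering hypothesis and both hypotheses on the lattices from a theorem of Bernstein and Witte.

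We also show that topologically equivalent homogeneous foliations of solvmanifolds are real-analytically equivalent, even when no leaf is dense.
\end{abstract}

\maketitle

\section{Introduction}

Let $G_1$ and $G_2$ be simply connected Lie groups. In each $G_i$, fix a lattice $\Gamma_i$ and a connected Lie subgroup $X_i$, which need not be closed. The $X_i$-orbits form a foliation $\fol_i$ of $M_i=\Gamma_i\backslash G_i$. (Simple connectivity costs nothing, since the data can be pulled back to universal covers.) A continuous map $f\colon M_1\to M_2$ is \emph{foliation-preserving} if it sends every leaf into a leaf. It is a \emph{leafwise covering} if it sends every leaf onto a leaf by a covering map. It is an \emph{equivalence} if it is a homeomorphism that sends leaves onto leaves.

H.~Bernstein and D.~Witte \cite{BW} described the leafwise coverings when both groups are solvable, $\fol_1$ has a dense leaf, and the lattices satisfy two conditions on their Zariski closures. They obtained a partial result for other groups, and left the general case open. We treat general groups and all foliation-preserving maps. The standard maps are those whose graph is homogeneous, in the following sense.

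\begin{defn}\label{twisted}
Let $F\colon G_1\to G_2$ be a lift of a foliation-preserving map $f$. If $T_i$ is a compact torus of automorphisms of $G_i$ that preserves $X_i$, then $G_i\rtimes T_i$ acts on $G_i$ by $(g,t)\cdot y=g\,t(y)$, and permutes the left cosets of $X_i$. Thus a connected Lie subgroup $J$ of $(G_1\rtimes T_1)\times(G_2\rtimes T_2)$ acts on both $G_1$ and $G_2$. We say that $f$ is
\begin{itemize}
\item \emph{twisted affine} if $T_1$, $T_2$, $J$ can be chosen so that $J$ is transitive on $G_1$, and $F(j\cdot g)=j\cdot F(g)$ for all $j\in J$ and $g\in G_1$;
\item \emph{transversely twisted affine} if they can be chosen so that $J$ is transitive on $G_1/X_1$, and
\begin{equation}\label{symm}
F(j\cdot g)\in\bigl(j\cdot F(g)\bigr)X_2\qquad\text{for all $j\in J$ and $g\in G_1$.}
\end{equation}
\end{itemize}
\end{defn}

In the second case, a local transversal at $g$ can be parametrized as $j\cdot g$, with $j$ in a small analytic submanifold of $J$. The points $F(j\cdot g)$ and $j\cdot F(g)$ then lie in the same plaque. So the maps that $f$ induces between local transversals are real analytic, of constant rank.

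\begin{eg}\label{egs}
\mbox{ }
\begin{enumerate}
\item[A.] A homeomorphism of $M_1$ that preserves every leaf is an equivalence of $\fol_1$ with itself.
\item[B.] When both tori are trivial, the twisted affine maps are the foliation-preserving affine maps.
\item[B$'$.] Let $G_1=\C\rtimes\R$, where $\R$ acts by rotations, and let $G_2=\C\times\R$. Take $\Gamma_i=\mathbb Z[\sqrt{-1}]\times2\pi\mathbb Z$ and $X_i=G_i$. The identity map of the underlying sets is twisted affine, with $T_1$ the circle of rotations. Here the isomorphism $\Gamma_1\to\Gamma_2$ does not extend to $G_1$.
\item[C.] If $c\colon M_1\to M_2$ is foliation-preserving, then so is $p\mapsto c(p)\,\epsilon(p)$, for any continuous $\epsilon\colon M_1\to X_2$.
\end{enumerate}
\end{eg}

\begin{defn}
Let $\Gamma$ be a lattice in a connected Lie group $G$. A \emph{hyperbolic factor} of $\Gamma$ is a center-free simple quotient of $G$, locally isomorphic to $\SO(n,1)$ or $\SU(n,1)$ with $n\ge2$, in which $\Gamma$ has discrete image. We call $\Gamma$ \emph{admissible} if it has dense image in every compact semisimple quotient of $G$. A lattice in a solvable group is admissible and has no hyperbolic factor.
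\end{defn}

\begin{mainthm}\label{main}
Assume that $\fol_1$ has a dense leaf and that $\Gamma_1$ has no hyperbolic factor. Let $f\colon M_1\to M_2$ be any foliation-preserving map.
\begin{enumerate}
\item The map $f$ is transversely twisted affine. In particular, it is transversely real analytic.
\item Suppose $G_1$ and $G_2$ are solvable. Then $f(p)=c(p)\,\epsilon(p)$, where $c\colon M_1\to M_2$ is twisted affine and $\epsilon\colon M_1\to X_2$ is continuous. If $f$ is a leafwise covering, then $f=c\circ a$, where $a$ is a homeomorphism of $M_1$ that preserves every leaf.
\item Suppose $f$ is an equivalence. For $i=1,2$, suppose that $\Gamma_i$ is admissible and has no hyperbolic factor, and that $G_i$ has no nontrivial compact, connected, normal subgroup. Then $f$ lifts to a map $c\circ a$ between finite covers of $M_1$ and $M_2$, where $c$ is a twisted affine diffeomorphism and $a$ is a homeomorphism that preserves every leaf.
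\end{enumerate}
In each part, $T_i$ may be taken to be a maximal compact torus of the Zariski closure of $\Ad_{G_i}X_i$.
\end{mainthm}

Results of this kind began with D.~Benardete \cite{Ben}, for equivalences of flows, and D.~Witte \cite{W1}, for equivalences with unimodular $X_i$. They dealt with semisimple groups and certain solvable groups. The main theorem of \cite{BW} gives the factorization in (2) for leafwise coverings, assuming that $\Ad\Gamma_1$ and $\Ad G_1$ have the same almost-Zariski closure, and that the almost-Zariski closure of every subgroup of $\Ad\Gamma_2$ is connected. Other lattices are reached there only by passing to finite covers and changing $G_1$. The standard maps of \cite{BW} are products $k\delta_1\delta_2$ of three homomorphisms, where $k$ extends the induced map $\Gamma_1\to\Gamma_2$. Example~\ref{egs}B$'$ shows that $k$ need not exist in our setting, and Definition~\ref{twisted} takes the place of that formula.

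For groups that are neither solvable nor semisimple, the closest result is \cite[Thm.~4.6]{BW}. It concerns equivalences, almost linear groups, and Zariski dense lattices with $\Gamma_1$ superrigid. It requires each $X_i$ to be closed and unimodular, with simply connected radical and no compact semisimple quotient, and it places a further condition on $[X_1,X_1]$. Part (3) has no condition on the structure of the $X_i$.

Mostow rigidity might suggest that only factors of type $\PSL_2(\R)$ can cause trouble for equivalences. This is true for semisimple groups without compact factors (see Proposition~\ref{mostow}), but false in general. No type can be dropped from the list of hyperbolic factors.

\begin{thm}\label{sharp}
Let $S$ be $\SO(n,1)^\circ$ or $\SU(n,1)$, with $n\ge2$. There is an example in which $G_1=G_2$, the only noncompact simple factor of a Levi subgroup is locally isomorphic to $S$, the spaces $M_i$ are compact, all leaves are dense, and some equivalence $M_1\to M_2$ is not transversely $C^1$.
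\end{thm}

The dense leaf is also needed, as one sees by taking $X_1$ trivial. Indeed, without it, equivalent foliations of solvmanifolds may admit no twisted affine equivalence at all (see Example~\ref{flat}). Nevertheless, the following holds with no hypothesis on the lattices or the leaves.

\begin{thm}\label{nodense}
If $G_1$ and $G_2$ are solvable, then every leafwise covering $f\colon M_1\to M_2$ is homotopic, through foliation-preserving maps, to a real-analytic leafwise covering $c$. If $f$ is an equivalence, then $c$ is a real-analytic diffeomorphism.
\end{thm}

Several ideas are borrowed. Comparing $F$ with a homomorphism that extends its restriction to the lattice is the method of \cite{Ben,W1,BW}. Our construction of such a homomorphism adapts L.~Auslander's nilshadow and the syndetic hulls of \cite{W2}. In the Main Theorem, we replace the usual divergence estimates with Borel density and the Mautner phenomenon. U.~Bader, A.~Furman, A.~Gorodnik, and B.~Weiss \cite{BFGW} used these two tools to show that a measurable $\Gamma$-map from an ergodic space $G/H$ to a $G$-variety, with $G$ and $H$ algebraic, is equivariant under a transitive subgroup. Proposition~\ref{shadow} and Step~\ref{s-dyn} of Section~\ref{pf} are counterparts of their argument. In our setting, the target carries no action of $G_1$, and neither the groups nor the subgroups need be algebraic.

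\section{Preliminaries}

\subsection{Zariski closures and standard facts}

For a subgroup $A$ of $\GL_n(\R)$, let $\Zar A$ be its Zariski closure in $\GL_n(\R)$, and let $\ov A=(\Zar A)^\circ$. Identity components refer to the ordinary topology, and $\cl$ denotes ordinary closure. An \emph{algebraic} group is an open subgroup of a Zariski closed group. We use the following facts freely (see \cite{Hoch,Rag}).

\begin{itemize}
\item Algebraic groups have finitely many components, and their images under rational homomorphisms are algebraic.
\item If $A\subset\GL_n(\R)$ is a connected Lie subgroup, then $[A,A]=[\ov A,\ov A]$ is algebraic, and $[A,\Rad A]$ is unipotent.
\item The maximal compact tori $T$ of a connected Lie group $A$ are conjugate, and $\pi_1(T)\to\pi_1(A)$ is onto. A surjective homomorphism whose kernel has finitely many components takes $T$ onto a maximal compact torus.
\item A discrete, Zariski dense subgroup of a unipotent group $U$ is cocompact, of Hirsch length $\dim U$.
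\item A continuous homomorphism to a vector group is trivial if it kills a lattice.
\item A continuous map from a connected manifold into countably many cosets of a connected Lie subgroup lands in one coset, and is continuous for the manifold topology of that coset.
\end{itemize}

For a connected algebraic group $H$, let $H^\flat$ be the product of $[H,H]$ with a maximal compact torus. It is algebraic and independent of the torus, and $H/H^\flat$ is a vector group.

We need S.~G.~Dani's form of the Borel Density Theorem.

\begin{thm}[{\cite[Cor.~2.6]{Dani}}]\label{dani}
Let $Q\subset\GL_n(\R)$ be Zariski closed, and let $\mu$ be a probability measure on $\GL_n(\R)/Q$ that is invariant under a subgroup $A$. Then $\ov A$ preserves $\mu$, and the elements of $\ov A$ that fix the support of $\mu$ pointwise form a cocompact, normal, algebraic subgroup.
\end{thm}

\begin{defn}
A lattice $\Gamma$ in a connected Lie group $L$ is \emph{$\Ad$-dense} if $\Ad L\subset\Zar(\Ad\Gamma)$.
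\end{defn}

In this case, every connected Lie subgroup normalized by $\Gamma$ is normal in $L$. The property passes to finite-index subgroups and to preimages in covering groups.

\subsection{Consequences of superrigidity}

\begin{thm}\label{super}
Let $\Lambda$ be a lattice with no hyperbolic factor in a connected semisimple Lie group $S$.
\begin{enumerate}
\item $\Lambda$ is finitely generated, and $\Hom(\Lambda,\R)=0$.
\item $\ov{\sigma(\Lambda)}$ is semisimple, for every homomorphism $\sigma\colon\Lambda\to\GL_n(\R)$.
\item A homomorphism from $\Lambda$ onto a Zariski dense subgroup of a connected, noncompact, center-free simple Lie group agrees, on a finite-index subgroup, with a continuous homomorphism defined on $S$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $S$ is center-free without compact factors, and that $\Lambda$ is irreducible. In real rank at least two, the theorem is due to Margulis \cite[Chap.~IX]{Mar}. In the remaining cases it follows from property (T) and the work of Corlette and Gromov--Schoen; see \cite[Thm.~3.7]{FH}. The reducible case follows, since a finite-index subgroup is a product of irreducible lattices.

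In general, we may assume $S=S'\times K$ is simply connected, where $K$ is compact and $S'$ has no compact factor. Let $Z$ be the center of $S'$. Then $\Lambda$ projects, with finite kernel, to a lattice $\Lambda'$ in $S'$. It has finite index in $\Lambda'Z$, and $\Lambda'Z/Z$ is a lattice in $S'/Z$ \cite[Chap.~V]{Rag}. So $\Lambda$ is finitely generated, and a finite-index subgroup of $\Lambda$ is a central extension of a lattice in $S'/Z$. This gives (3). It also shows that $\ov{\sigma(\Lambda)}$ is semisimple modulo its center, so (2) follows from (1), applied to finite-index subgroups.

For (1), we may assume that $S=S'$, and that $\Lambda$ is irreducible and contains $Z$. We may also assume $Z$ is infinite, so the real rank is at least two. A homomorphism $\chi\colon\Lambda\to\R$ gives a class $\chi|_Z\in\Hom(Z,\R)=H^2_c(S/Z;\R)$ whose restriction to $\Lambda/Z$ vanishes. This class has a bounded representative \cite{GW}. Both of the maps
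$$H^2_{cb}(S/Z;\R)\to H^2_b(\Lambda/Z;\R)\to H^2(\Lambda/Z;\R)$$
are injective, the first by transfer and the second by \cite[Thm.~21]{BM}. Hence $\chi|_Z=0$, and then $\chi=0$ by the center-free case.
\end{proof}

\begin{lem}\label{H1}
Let $\Gamma$ be an $\Ad$-dense lattice in a connected Lie group $L$, and let $R=\Rad L$. Then $\Delta=\Gamma\cap R$ is a lattice in $R$, and $\Gamma/\Delta$ is a lattice in $L/R$. If $\Gamma$ has no hyperbolic factor, then it is finitely generated, and every homomorphism $\Gamma\to\R$ extends uniquely to a continuous homomorphism $L\to\R$.
\end{lem}

\begin{proof}
By Auslander's theorem \cite[Thm.~8.24]{Rag}, $\cl(\Gamma R)^\circ$ is solvable. It is normalized by $\Gamma$, hence normal, hence equal to $R$. So $\Gamma R$ is closed, which gives the first assertion. Finite generation follows from Theorem~\ref{super}, since lattices in $R$ are finitely generated.

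For the last assertion, we may assume $L$ is simply connected. Then $U=[L,R]$ is closed, simply connected, and nilpotent. Let $U_0$ be the connected subgroup of $U$ in which $[\Gamma,\Delta]$ is a lattice. It is normalized by $\Gamma$, so it is normal in $L$. Modulo $U_0$, the lattice $\Delta$ is centralized by $\Gamma$, and it meets the nilradical of $R/U_0$ in a lattice, by a theorem of Mostow \cite[Chap.~III]{Rag}. So this nilradical is centralized by $\Gamma$, and therefore by $L$. It follows that $R/U_0$ is nilpotent, and thus central. Hence $U_0=U$.

A homomorphism $\chi\colon\Gamma\to\R$ therefore kills $\Gamma\cap U$. We have $L/U\cong(R/U)\times(L/R)$, and $\Delta$ maps to a lattice in the vector group $R/U$. So some continuous homomorphism $L\to\R$ agrees with $\chi$ on $\Delta$. The difference factors through $\Gamma/\Delta$, so it vanishes by Theorem~\ref{super}(1).
\end{proof}

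\subsection{The Mautner subgroup}

Let $X$ be a connected Lie subgroup of a connected Lie group $L$. Let $\Lie n$ be the smallest ideal of $\Lie l$ such that each one-parameter subgroup of $X$ has relatively compact image in $\GL(\Lie l/\Lie n)$. The corresponding connected subgroup $N$ is the \emph{Mautner subgroup} of $X$. The whole image of $X$ in $\GL(\Lie l/\Lie n)$ is relatively compact, since its Lie algebra consists of semisimple matrices with imaginary eigenvalues. A vector in a representation is \emph{$X$-finite} if its $X$-translates span a finite-dimensional space.

\begin{thm}[{Moore \cite{Moore}}]\label{moore}
In any unitary representation of $L$, every $X$-finite vector is fixed by $N$.
\end{thm}

Moore's theorem concerns a vector fixed by a one-parameter subgroup. An $X$-finite vector is a sum of eigenvectors of any given one-parameter subgroup of $X$. An eigenvector becomes a fixed vector on passing to $L\times\R$ and tensoring with a character of $\R$.

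\begin{lem}\label{mautner}
Suppose $\Gamma$ is an $\Ad$-dense lattice in $L$, and $\cl(\Gamma X)$ has nonempty interior. Then $\cl(\Gamma N)\supset[L,L]$, and $\Gamma[L,L]X$ is dense in $L$. Consequently, every bounded, continuous, $X$-finite function on $\Gamma\backslash L$ is $[L,L]$-invariant, and every continuous $X$-invariant function is constant.
\end{lem}

\begin{proof}
The set $\Gamma[L,L]X$ is a subgroup whose closure has interior, so it is dense. By Theorem~\ref{moore}, only the inclusion $\cl(\Gamma N)\supset[L,L]$ remains to be proved. We may assume $L$ is simply connected. The group $\cl(\Gamma N)^\circ$ is normal, and $\Gamma$ has discrete image modulo it. After dividing by this group, we may assume $C=\cl(\Ad X)$ is compact, and we must show that $L$ is abelian.

We claim that $\Ad\Gamma$ is discrete. Choose a finite set $\Sigma\subset\Gamma$ that spans the vector group $L/[L,L]$, such that the linear span of $\Ad\Sigma$ contains $\Ad L$. If $\gamma\in\Gamma$ and $\Ad\gamma$ is close enough to the identity, then $\gamma$ commutes with $\Sigma$, because $\Gamma$ is discrete. So $\Ad\gamma$ is central in $\Ad L$, and $l\mapsto[\gamma,l]$ is a homomorphism into the vector group $Z(L)^\circ$. It kills $\Sigma$, so it is trivial. Thus $\Ad\gamma=1$, proving the claim.

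Therefore $(\Ad\Gamma)C$ is a locally finite, disjoint union of compact cosets. It contains the image of a connected open subset of $\cl(\Gamma X)$, and that image must lie in a single coset. Hence $\Ad L\subset C$. So $\Ad\Gamma$ is finite, and $\Ad$-density shows that $\Ad L$ is trivial.
\end{proof}

\subsection{Making the lattice $\Ad$-dense}\label{star}

Let $\Gamma$ be a lattice in a simply connected Lie group $G$, and let $X$ be a connected Lie subgroup with $\Gamma X$ dense in $G$. By Ado's theorem, there is a representation $\rho$ of $G$ with discrete kernel. Let $T$ be a maximal compact torus of $\ov{\rho(X)}$. It normalizes $\rho(G)$ and $\rho(X)$, so it acts on $G$, preserving $X$. Its image in $\GL(\Lie g)$ is a maximal compact torus of $\ov{\Ad X}$. Put
$$G^*=G\rtimes T,\qquad X^*=X\rtimes T,\qquad \rho^*(g,t)=\rho(g)\,t .$$
The homomorphism $(g,t)\mapsto(\rho(g)t,t)$ has discrete kernel. It follows that $\ker\rho^*$ is central in $G^*$.

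\begin{prop}\label{shadow}
Let $G'$ be the identity component of $(\rho^*)^{-1}\bigl(\ov{\rho(\Gamma)}\bigr)$. Then $G'$ is transitive on $G/X$, and $\Gamma\cap G'$ has finite index in $\Gamma$ and is an $\Ad$-dense lattice in $G'$. If $\Gamma$ is admissible, then $G'$ is transitive on $G$, and $\ov{\rho(\Gamma)}\supset\rho([G,G])$.
\end{prop}

\begin{proof}
Let $B=\Zar\rho(\Gamma)\cap\ov{\rho(G)}$ and $G''=(\rho^*)^{-1}(B)$, so $G'=(G'')^\circ$. Apply Theorem~\ref{dani}, with $Q=\Zar\rho(\Gamma)$, to the image of the invariant measure on $G/\Gamma$. We find that $B$ contains a normal algebraic subgroup $E$ of $\ov{\rho(G)}$ such that $K=\ov{\rho(G)}/E$ is compact.

Let $K_0$ and $C$ be the images in $K$ of $B$ and $\ov{\rho(X)}$; both are compact. The image of $X$ contains $[C,C]$, and the image of $T$ is a maximal torus of $C$. So $X^*$ maps onto $C$, and $B\rho^*(X^*)$ is closed. This set contains $\rho(\Gamma X)$, so it contains $\rho(G)$. Hence
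$$G^*=G''X^* .$$
Since $G^*$ is connected, the identity component of $G''\times X^*$ is also transitive on it. So $G'$ is transitive on $G/X$.

The transitive action of $X^*$ on $G''\backslash G^*$ factors through $C$. The maps $\pi_1(T)\to\pi_1(C)\to\pi_1(G''\backslash G^*)$ have images of finite index. Hence so does $\pi_1(G^*)\to\pi_1(G''\backslash G^*)$, which means that $G''$ has finitely many components. Thus $\Gamma\cap G'$ has finite index in $\Gamma$. It is a lattice in $G^*$, and therefore in the closed subgroup $G'$.

The Lie algebra $\Lie g'$ embeds in that of $\ov{\rho(\Gamma)}\times T$, and $\Ad g$ is the restriction of $\Ad\rho^*(g)\oplus1$. Since $\rho(\Gamma\cap G')$ is Zariski dense in $\ov{\rho(\Gamma)}$, the lattice is $\Ad$-dense.

Finally, $G$ maps onto the semisimple group $K/Z(K)$. If $\Gamma$ is admissible, then so does $K_0$, whence $K_0\supset[K,K]$. Therefore $B\supset\rho([G,G])$, and $B\rho^*(X^*)=BT$. So $G^*=G''T$, and $G'$ is transitive on $G=G^*/T$.
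\end{proof}

\begin{lem}\label{transfer}
Let $L$ be a connected Lie group, and let $\beta\colon L\to G^*$ be a continuous homomorphism with compact kernel. Assume that $L$ is transitive on $G/X$, and that $\beta$ maps a lattice $\Gamma_L$ of $L$ onto a finite-index subgroup of $\Gamma$.
\begin{enumerate}
\item $X_L=\beta^{-1}(X^*)$ is a connected Lie subgroup, and $\cl(\Gamma_LX_L)$ has nonempty interior.
\item If $\Gamma$ has no hyperbolic factor, then neither does $\Gamma_L$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $L\times X^*$ acts transitively on $G^*$ by left and right multiplication, with stabilizer isomorphic to $X_L$. Since $\pi_1(T)$ maps onto $\pi_1(G^*)$, the stabilizer is connected. Finitely many translates of $\beta(\Gamma_L)X^*$ cover the dense set $\Gamma X^*$, so the closure of $\beta(\Gamma_L)X^*$ has interior. The orbit map is open, and pulls this set back to $\Gamma_LX_L\times X^*$. This proves (1).

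Let $S$ be the largest center-free semisimple quotient of $G$ without compact factors. It is also the largest such quotient of $G^*$. By Borel density, $\Gamma_L$ has Zariski dense image in $S$, so $L\to S$ is onto. The Lie algebra of the kernel has no noncompact simple subalgebra. So every noncompact, center-free simple quotient of $L$ is a quotient of $S$, and (2) follows.
\end{proof}

\section{Proof of the Main Theorem}\label{pf}

Steps~\ref{s-cpct} and~\ref{s-hull} construct a group $L$ that acts on $G_1$, and to which the map of lattices extends. Steps~\ref{s-dyn}--\ref{s-one} prove (1), and the remaining steps deduce (2) and (3).

\begin{proof}[Proof of Theorem~\ref{main}]
Composing $f$ with right translations replaces the $X_i$ by conjugates, and does not affect the conclusions. So we may assume that $\Gamma_1X_1$ is dense in $G_1$, and that $f$ has a lift $F$ with $F(e)=e$. There is a homomorphism $\alpha\colon\Gamma_1\to\Gamma_2$ such that
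$$F(\gamma g)=\alpha(\gamma)F(g)\qquad\text{and}\qquad F(gX_1)\subset F(g)X_2 .$$

Fix representations $\rho_i$ of $G_i$ with discrete kernels. If $G_i$ is solvable, we add a faithful unipotent representation of $G_i/[G_i,G_i]$, so that $\rho_i$ is faithful with closed image. Put
$$\sigma(\gamma)=\bigl(\rho_1(\gamma),\rho_2(\alpha(\gamma))\bigr),\qquad H=\ov{\sigma(\Gamma_1)},\qquad H_i=p_i(H),$$
where $p_1,p_2$ are the two projections. Let $A$ be a maximal compact torus of $H\cap p_1^{-1}\bigl(\ov{\rho_1(X_1)}\bigr)$. Choose maximal compact tori $T_i$ of $\ov{\rho_i(X_i)}$, with $p_1(A)\subset T_1$. Define $G_i^*$, $X_i^*$, $\rho_i^*$, and $G_1'$ as in \S\ref{star}. The group
$$\Gamma=\{\,\gamma\in\Gamma_1\cap G_1'\mid\sigma(\gamma)\in H\,\}$$
is normal and of finite index in $\Gamma_1$. By Proposition~\ref{shadow} and Lemma~\ref{transfer}, it is an $\Ad$-dense lattice in $G_1'$ with no hyperbolic factor.

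\begin{step}\label{s-cpct}
The group $[H,H]\cap\ker p_1$ is compact, and its Lie algebra $\Lie k$ is semisimple.
\end{step}
Let $R=\Rad G_1'$ and $\Delta=\Gamma\cap R$. By Lemma~\ref{H1} and Theorem~\ref{super}(2), the quotient $\Zar\sigma(\Gamma)/\Zar\sigma(\Delta)$ is semisimple. So $\ov{\sigma(\Delta)}=\Rad H$. Let $U=[H,\Rad H]$; this is a unipotent group, and is the radical of $[H,H]$. Every solvable normal subgroup of $H/U$ is central, so $\sigma([\Gamma,\Delta])$ lies in $U$. It is Zariski dense there.

On the other hand, $[\Gamma,\Delta]$ is a discrete subgroup of $[G_1',R]\subset G_1$. The restriction of $\rho_1$ to $[G_1',R]$ is a covering of a unipotent group, hence an isomorphism. So $p_1$ maps $\sigma([\Gamma,\Delta])$ injectively onto a discrete group. These two isomorphic groups are therefore lattices in $U$ and $p_1(U)$, and $\dim U=\dim p_1(U)$. Hence $\Lie k\cap\Lie u=0$, so the ideal $\Lie k$ is semisimple.

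Suppose $\Lie k$ has a noncompact simple ideal. Let $q\colon H\to S$ be the adjoint action of $H$ on it. Then $q\sigma$ kills $\Delta$. By Theorem~\ref{super}(3), it agrees on a finite-index subgroup of $\Gamma$ with a continuous surjection $\phi\colon G_1'\to S$. Now $\rho_1^*$ has central kernel, and $\rho_1^*(G_1')\supset[H_1,H_1]$. So $\rho_1^*$ identifies the semisimple quotients of $\Lie g_1'$ and $\Lie h_1$. Hence $\phi=\psi\rho_1^*$ for a rational homomorphism $\psi\colon H_1\to S$. Zariski density gives $q=\psi p_1$, which is impossible because $p_1$ kills $\Lie k$. Thus $\Lie k$ is compact, and so is the algebraic group $[H,H]\cap\ker p_1$.

\begin{step}\label{s-hull}
Let $\hat\Gamma=\{(\gamma,\sigma(\gamma))\mid\gamma\in\Gamma_1\}$ and $\hat A=\{(p_1(a),a)\mid a\in A\}\subset T_1\times H$. There is a closed, connected subgroup $L$ of $G_1'\times H$ that is normalized by $\hat\Gamma$, contains $\hat A$ and a finite-index subgroup of $\hat\Gamma$, and projects onto $G_1'$ with compact kernel.
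\end{step}
Let $\nu\colon H\to H/H^\flat$ be the quotient map. By Lemma~\ref{H1}, $\nu\sigma|_\Gamma$ extends uniquely to a continuous homomorphism $\chi\colon G_1'\to H/H^\flat$. Put
$$L^\sharp=\{\,(g,h)\in G_1'\times H\mid\rho_1^*(g)=p_1(h),\ \chi(g)=\nu(h)\,\}.$$
This closed subgroup contains the graph of $\sigma|_\Gamma$. It is normalized by $\hat\Gamma$, by the uniqueness of $\chi$. It contains $\hat A$, because $p_1(A)\subset T_1\cap G_1'$, and $\chi$ and $\nu$ kill compact groups.

The kernel of $L^\sharp\to G_1'$ is the algebraic group $H^\flat\cap\ker p_1$. It is compact by Step~\ref{s-cpct}, since $H^\flat/[H,H]$ is compact. For surjectivity, note that the homomorphisms $G_1'\to H_1/H_1^\flat$ induced by $\rho_1^*$ and by $\chi$ agree on $\Gamma$, hence everywhere. Given $g$, choose $h$ with $\nu(h)=\chi(g)$. Then $\rho_1^*(g)\in p_1(h)H_1^\flat=p_1(hH^\flat)$, so $g$ is in the image. Thus $L^\sharp$ has finitely many components, and we take $L=(L^\sharp)^\circ$.

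\begin{rem}\label{good}
The group $L$ acts on $G_1$ through its projection $\beta_1\colon L\to G_1^*$. Suppose $L'\subset L$ is closed and connected, contains a finite-index subgroup of $\hat\Gamma$, and is transitive on $G_1/X_1$. Then $\hat\Gamma\cap L'$ is a lattice in $L'$. It is $\Ad$-dense, as in Proposition~\ref{shadow}, because the natural map $L'\to H\times T_1$ has discrete kernel. By Lemma~\ref{transfer}, we may apply Lemmas~\ref{H1} and~\ref{mautner} to $L'$, this lattice, and the stabilizer in $L'$ of the coset $X_1$.
\end{rem}

Define a homomorphism $k\colon L\to H_2$ by $k(g,h)=p_2(h)$, and put
$$\eta(l)=k(l)^{-1}\rho_2\bigl(F(l\cdot e)\bigr).$$
Let $X=\beta_1^{-1}(X_1^*)$. For $\gamma\in\hat\Gamma\cap L$ and $x\in X$, we have
\begin{equation}\label{eta}
\eta(e)=e,\qquad\eta(\gamma l)=\eta(l),\qquad\eta(lx)\in k(x)^{-1}\eta(l)\,\rho_2(X_2).
\end{equation}

\begin{step}\label{s-dyn}
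There is a subgroup $L_0$ as in Remark~\ref{good}, with $L_0\cdot e=L\cdot e$, such that $\eta(L_0)\subset\ov{\rho_2(X_2)}$.
\end{step}
Let $Q=\Zar\rho_2(X_2)$ and $\delta(l)=\eta(l)Q$. Then $\delta$ is defined on $(\hat\Gamma\cap L)\backslash L$, and $\delta(lx)=k(x)^{-1}\delta(l)$. The image under $\delta$ of the invariant probability measure is $k(X)$-invariant, and its support $\Omega$ contains $\delta(L)$. By Theorem~\ref{dani}, $\ov{k(X)}$ acts on $\Omega$ through a compact, connected group $C$, with algebraic kernel.

By the Peter--Weyl theorem, the bounded, continuous, $C$-finite functions on $\Omega$ separate points. Their compositions with $\delta$ are $X$-finite. So Lemma~\ref{mautner} shows that $\delta$ is invariant under the normal subgroup $B=(\hat\Gamma\cap L)[L,L]$. Since $BX$ is dense, $\delta(L)\subset C\delta(e)$.

The projection of $X$ to $H$ contains $A$ and lies in $p_1^{-1}\bigl(\ov{\rho_1(X_1)}\bigr)$. So $A$ is a maximal compact torus of its Zariski closure, and $k(\hat A)$ maps onto a maximal torus of $C$. Also, $[C,C]$ is the image of $[X,X]\subset B$, so it fixes $\delta(e)$. Therefore
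$$\delta(L)=k(\hat A)\,\delta(e).$$

Let $P=\{\,l\in L\mid\delta(ll')=\delta(l')\text{ for all }l'\in L\,\}$. This is a closed subgroup containing $B$, so it is normal. If $\delta(l)=\delta(e)$, then $\delta(lbx)=k(x)^{-1}\delta(l)=\delta(bx)$ for all $b\in B$ and $x\in X$, so $l\in P$. The displayed equation now gives $L=P\hat A$. Hence $L=P^\circ\hat A$, so $L/P^\circ$ is compact and $P/P^\circ$ is finite. Since $\hat A$ fixes the point $e$ of $G_1$, we may take $L_0=P^\circ$.

\begin{step}\label{s-theta}
There is a continuous homomorphism $\theta$ from the universal cover $\cover L_0$ to $T_2$, such that $\eta(l)\in\theta(l)\rho_2(X_2)$ for all $l\in\cover L_0$.
\end{step}
Identify $\Lie x_2$ with its image in $\Lie q$, which contains $[\Lie q,\Lie q]$. Let $\cover Q$ be the universal cover of $Q^\circ$. The projection $\Lie q\to\Lie q/\Lie x_2$ integrates to a homomorphism $\omega\colon\cover Q\to\Lie q/\Lie x_2$, whose kernel is the connected subgroup with Lie algebra $\Lie x_2$. Lift $\eta$ to $\cover\eta\colon\cover L_0\to\cover Q$ with $\cover\eta(e)=e$, and put $u=\omega\circ\cover\eta$.

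Let $\cover\Gamma$ be the preimage of $\hat\Gamma\cap L_0$ in $\cover L_0$, and let $X_0=X\cap L_0$. By \eqref{eta} and Step~\ref{s-dyn}, we have $k(X_0)\subset Q^\circ$, and
\begin{equation}\label{u}
u(\gamma l)=u(\gamma)+u(l),\qquad u(l\exp s\xi)=u(l)-s\,d\omega\bigl(dk(\xi)\bigr)
\end{equation}
for $\gamma\in\cover\Gamma$, $\xi\in\Lie x_0$, and $s\in\R$. Each $\cover\eta(\gamma)$ lies in $\pi_1(Q^\circ)$, which is the image of $\pi_1(T_2)$. So $u(\cover\Gamma)$ lies in the image of $\Lie t_2$. By Lemma~\ref{H1}, there is a continuous homomorphism $\vartheta\colon\cover L_0\to\Lie t_2$ that agrees with $u$ on $\cover\Gamma$, modulo $\Lie x_2$.

The difference $u-\vartheta$ is a continuous map from the finite-volume space $\cover\Gamma\backslash\cover L_0$ to $\Lie q/\Lie x_2$. Along the flow of each $\xi\in\Lie x_0$, it changes at a constant rate that is independent of the point. By Poincar\'e recurrence, this rate is zero. So $u-\vartheta$ is $X_0$-invariant, and hence zero by Lemma~\ref{mautner}. Take $\theta=\exp\circ\,\vartheta$.

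\begin{step}\label{s-one}
Conclusion \textup{(1)} holds.
\end{step}
We have shown that
\begin{equation}\label{formula}
\rho_2\bigl(F(l\cdot e)\bigr)\in k(l)\,\theta(l)\,\rho_2(X_2)\qquad\text{for all $l\in\cover L_0$.}
\end{equation}
In particular, $k(l)\theta(l)\in\rho_2(G_2)$. So the homomorphism $l\mapsto(k(l),\theta(l)^{-1})$ takes values in the image of $G_2^*$ under $(g,t)\mapsto(\rho_2(g)t,t)$. It lifts to a homomorphism $\beta_2\colon\cover L_0\to G_2^*$, which satisfies
$$\rho_2^*\circ\beta_2=k\qquad\text{and}\qquad\rho_2\bigl(\beta_2(l)\cdot e\bigr)=k(l)\theta(l).$$
By \eqref{formula}, $(\beta_2(l)\cdot e)^{-1}F(l\cdot e)$ lies in $X_2\ker\rho_2$. By connectedness, it lies in $X_2$.

Any $g\in G_1$ belongs to $(l'\cdot e)X_1$ for some $l'\in\cover L_0$. Then
$$F(l\cdot g)X_2=F(ll'\cdot e)X_2=\bigl(\beta_2(l)\beta_2(l')\cdot e\bigr)X_2=\bigl(\beta_2(l)\cdot F(g)\bigr)X_2 .$$
So \eqref{symm} holds for the group $J_0=(\beta_1,\beta_2)(\cover L_0)$.

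\begin{step}\label{s-solv}
If $G_1$ and $G_2$ are solvable, then $f=c\,\epsilon$, as in \textup{(2)}.
\end{step}
Identify $G_2$ with the closed group $\rho_2(G_2)$. The subgroups $X_i$ are closed and contractible. The group $\hat L=\hat\Gamma L$ is a finite extension of $L$, so it acts on $G_1$ with compact stabilizers. The formula defining $k$ makes sense on $\hat L$. Put
$$J=\{\,(l,t)\in\hat L\times T_2\mid F(l\cdot g)\in k(l)F(g)t^{-1}X_2\text{ for all }g\in G_1\,\}.$$
This is a closed subgroup that contains $\hat\Gamma\times\{e\}$. It also contains $(l,\theta(l)^{-1})$ for each $l\in\cover L_0$. So it is transitive on $G_1$, by Step~\ref{s-dyn} and the last part of Proposition~\ref{shadow}. Taking $g=e$ shows that $k(l)t^{-1}\in G_2$ for $(l,t)\in J$. Thus $J$ acts on $G_2$, through $G_2^*$, by $y\mapsto k(l)yt^{-1}$.

The stabilizer $J_e$ of $e\in G_1$ is compact, and its image in $G_2^*$ lies in $X_2^*$. Since $T_2$ is a maximal compact subgroup of $X_2^*$, the group $J_e$ fixes a point $y_0$ of $X_2=X_2^*/T_2$. Define
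$$\cover c(j\cdot e)=j\cdot y_0\qquad(j\in J).$$
This map is well defined and $J$-equivariant, and $F(g)\in\cover c(g)X_2$. Because $J$ contains all of $\hat\Gamma$, the map $\cover c$ descends to a twisted affine map $c\colon M_1\to M_2$. The function $\epsilon(g)=\cover c(g)^{-1}F(g)$ is $\Gamma_1$-invariant, as required.

\begin{step}
If, in addition, $f$ is a leafwise covering, then $f=c\circ a$.
\end{step}
Since $X_2$ is simply connected, $F$ maps each coset of $X_1$ homeomorphically onto a coset of $X_2$. The space $M_1$ is compact, so $\epsilon$ has compact image. A contraction of $X_2$ therefore gives a proper homotopy from $F|_{X_1}$ to $\cover c|_{X_1}\colon X_1\to X_2$. So $\cover c|_{X_1}$ is proper of degree $\pm1$, and hence onto. It has constant rank, because the stabilizer of $X_1$ in $J$ is transitive on $X_1$. By Sard's theorem, it is a local diffeomorphism. Being proper, it is a covering, and hence a diffeomorphism. By equivariance, the same holds on every coset.

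Thus $(g,x)\mapsto\bigl(g,\cover c(g)^{-1}\cover c(gx)\bigr)$ is a diffeomorphism $G_1\times X_1\to G_1\times X_2$. So the unique point $\cover a(g)\in gX_1$ with $\cover c(\cover a(g))=F(g)$ depends continuously on $g$. The map $\cover a$ is $\Gamma_1$-equivariant, and is a bijection on each coset. It induces a continuous bijection $a$ of the compact space $M_1$, which is the desired homeomorphism. This proves (2).

\medskip
From now on, assume the hypotheses of (3). Then $\alpha$ is an isomorphism and $\Gamma_2X_2$ is dense, so \S\ref{star} also provides a group $G_2'$, and $H_2=\ov{\rho_2(\Gamma_2)}$. Let $\Gamma_0=\beta_1(\hat\Gamma\cap L_0)$, and identify $\Gamma_0$ with the graph of $\alpha|_{\Gamma_0}$.

\begin{step}
There is a connected Lie subgroup $J'$ of $G_1'\times G_2'$ that contains $\Gamma_0$ and satisfies \eqref{symm}, such that $D=[J',J']$ projects onto each $D_i=[G_i',G_i']$ with discrete kernel.
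\end{step}
Let $Z=X_2^*\cap\ker\rho_2^*$. The torus $T_2$ is a maximal compact torus of $X_2^*/Z\cong\rho_2(X_2)T_2$. So $\pi_1(X_2^*)\to\pi_1(X_2^*/Z)$ is onto, and $Z$ is connected. Since $Z$ is central in $G_2^*$ and lies in $X_2^*$, it preserves every coset of $X_2$. Hence $J'=J_0\cdot(\{e\}\times Z)$ is connected and satisfies \eqref{symm}. Its image under $\rho_i^*$ lies in $H_i$, so $J'\subset G_1'\times G_2'$.

Given $\gamma\in\Gamma_0$, choose $\cover\gamma\in\cover\Gamma$ above it. Then $\alpha(\gamma)$ and $\beta_2(\cover\gamma)$ have the same image under $\rho_2^*$, and both send the coset $X_2$ to $F(\gamma)X_2$. So they differ by an element of $Z$. Thus $\Gamma_0\subset J'$.

The Lie algebras of $D$ and $D_i$ are identified with $[\Lie h,\Lie h]$ and $[\Lie h_i,\Lie h_i]$. So $D\to D_1$ is onto, and its kernel has Lie algebra $\Lie k$. By Step~\ref{s-cpct}, $\Lie k$ is a compact semisimple ideal of $\Lie h_2$. By admissibility and Proposition~\ref{shadow}, $\Lie h_2$ is an ideal in the Lie algebra of $\ov{\rho_2(G_2)}$. A perfect ideal of an ideal is an ideal, so $\Lie k$ is a compact semisimple ideal of $\Lie g_2$. By hypothesis, it is zero. Applying Step~\ref{s-cpct} to $f^{-1}$ gives the same conclusion for $D\to D_2$.

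\begin{step}
Conclusion \textup{(3)} holds.
\end{step}
By Proposition~\ref{shadow}, $G_i'$ is transitive on $G_i$, with compact stabilizers. The group $D_i$ is the identity component of $\rho_i^{-1}([H_i,H_i])$, so it is closed in $G_i$. The quotient $V_i=D_i\backslash G_i$ is a simply connected homogeneous space of the abelian group $G_i'/D_i$, with compact stabilizers. So $V_i$ is the largest vector quotient of $G_i'$. By Lemma~\ref{H1}, $\Gamma_0$ is finitely generated, and
$$\bigl(\Gamma_0/[\Gamma_0,\Gamma_0]\bigr)\otimes\R\longrightarrow V_i$$
is an isomorphism for $i=1,2$.

Choose $\gamma_1,\dots,\gamma_r\in\Gamma_0$ that give a basis of the left side. Choose $\xi_1,\dots,\xi_r\in\Lie j'$ with $\gamma_m\in\exp(\xi_m)D$. Let $J$ be the connected subgroup of $J'$ with Lie algebra $\Lie d+\sum\R\xi_m$. It contains $[\Gamma_0,\Gamma_0]$ and the $\gamma_m$, so it contains a finite-index subgroup $\Gamma'$ of $\Gamma_0$. It is transitive on $V_i$, and $D$ is transitive on each fiber of $G_i\to V_i$. Also $\dim J\le\dim D+r=\dim G_i$. So the orbit map $J\to G_i$ is a covering, and hence a diffeomorphism.

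Define $\cover c(j\cdot e)=j\cdot e$ for $j\in J$. This is a $J$-equivariant diffeomorphism $G_1\to G_2$, and it induces the same bijection $G_1/X_1\to G_2/X_2$ as $F$. So $\cover c^{\,-1}\circ F$ is a $\Gamma'$-equivariant homeomorphism of $G_1$ that preserves each coset of $X_1$. Passing to $\Gamma'\backslash G_1$ and $\alpha(\Gamma')\backslash G_2$ gives $c$ and $a$.
\end{proof}

\begin{rem}
Some restriction on compact factors is needed in (3). Let $G_1=\R^3\rtimes\SU(2)$ and $G_2=\R^3\times\SU(2)$, with $\Gamma_i=\mathbb Z^3$ and $X_i=G_i$. The foliations are equivalent. Compact tori of automorphisms of $G_1$ have dimension at most one, and $G_1$ has no subgroup of codimension one. So if $J$ is transitive on $G_1$, then its image contains the perfect group $G_1$. The last term of the derived series of $J$ is then transitive on $G_1$, but acts on $G_2$ through $\SU(2)$. Hence no twisted affine map is onto, even between finite covers.
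\end{rem}

\section{Hyperbolic factors}

In the semisimple case, Mostow rigidity can replace superrigidity. This gives a transverse form of the semisimple case of \cite{W1}, without unimodularity.

\begin{prop}\label{mostow}
Suppose $G_1$ and $G_2$ are semisimple without compact factors, $\fol_1$ has a dense leaf, and no hyperbolic factor of $\Gamma_1$ is isomorphic to $\PSL_2(\R)$. Then every equivalence is transversely twisted affine, with trivial tori.
\end{prop}

\begin{proof}
Normalize $F$ as in Section~\ref{pf}. By strong rigidity \cite{Mos,Pra,Mar}, there is an isomorphism $\kappa\colon G_1\to G_2$ with $\Ad\kappa(\gamma)=\Ad\alpha(\gamma)$ for $\gamma\in\Gamma_1$. Take $L=G_1$, $X=X_1$, $\rho_2=\Ad$, and $k=\Ad\circ\,\kappa$. As in Step~\ref{s-dyn}, the map $\delta$ is invariant under $[L,L]=L$, so it is constant. We can therefore define $u$ on $L$ as in Step~\ref{s-theta}, and \eqref{u} holds.

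For each linear functional $\phi$, the function $e^{\sqrt{-1}\,\phi\circ u}$ is an eigenvector of $X$ in the unitary representation induced from its own restriction to $\Gamma_1$. By Theorem~\ref{moore}, $u$ is $N$-invariant. So $u(bl)=u(b)+u(l)$ for all $b$ in $\cl(\Gamma_1N)$, which is $L$ by Lemma~\ref{mautner}. Hence $u=0$. As in Step~\ref{s-one}, this gives $F(g)\in\kappa(g)X_2$.
\end{proof}

The counterexamples exploit the interaction of a hyperbolic factor with the radical. The equivariant family of hyperplanes constructed below is familiar from flat Lorentz geometry; compare \cite{Mess} and the neutralized sections of \cite{GLM}.

\begin{proof}[Proof of Theorem~\ref{sharp}]
For $\SO(2,1)$, the classical example will do. The weak stable foliations of two hyperbolic metrics on a closed surface are equivalent. The transverse map is the boundary map, which is not $C^1$ unless the marked metrics are isometric. So assume $S=\SO(n,1)^\circ$ with $n\ge3$, or $S=\SU(n,1)$ with $n\ge2$. Let $\K$ be $\R$ or $\C$ accordingly. Let $V=\K^{n+1}$, with its $S$-invariant form $\langle\,,\rangle$, linear in the first variable.

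\begin{step}
The foliated spaces.
\end{step}
There is a torsion-free, cocompact arithmetic lattice $\Lambda\subset S$ with $H^1(\Lambda;V)\ne0$; see \cite{JM} for $\K=\R$, and \cite[Chap.~VIII]{BoW} for $\K=\C$. It consists of integral isometries of a form over a totally real field other than $\mathbb Q$, or over an imaginary quadratic extension of one, and the form is definite at the other places. Let $\mathcal O$ be the ring of integers. Restriction of scalars gives a compact, connected group $S'$ and a representation $V'$ such that $\Gamma_1=\mathcal O^{n+1}\rtimes\Lambda$ is a cocompact lattice in
$$G=(V\rtimes S)\times(V'\rtimes S').$$
We work in $G$; passing to its universal cover does not change the foliated spaces.

Fix a cocycle $z\colon\Lambda\to V$ that is not a coboundary. For $\gamma\in\Gamma_1$ with linear part $\lambda$, let $\alpha(\gamma)=z(\lambda)\gamma$. Then $\Gamma_2=\alpha(\Gamma_1)$ is another cocompact lattice.

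Choose null vectors $e_\pm$ and a one-parameter subgroup $a_t$ of $S$ with $a_te_\pm=e^{\pm t}e_\pm$, acting trivially on $\{e_+,e_-\}^\perp$. Let $P$ be the stabilizer of $\K e_+$ in $S$; it is connected. Put
$$X_1=X_2=(e_+^\perp\rtimes P)\times(V'\rtimes S').$$
Then $G/X_i$ is the space of affine hyperplanes $v+\xi^\perp$ in $V$, where $\xi\in S/P$ is a null line. Since $\mathcal O^{n+1}$ is dense in $V$, and every $\Lambda$-orbit in $S/P$ is dense, all leaves are dense.

\begin{step}
The equivalence.
\end{step}
Let $\Lambda$ act affinely on $V$ by $\lambda*v=\lambda v+z(\lambda)$. A partition of unity gives a continuous $w_0\colon S\to V$ with $w_0(\lambda s)=\lambda*w_0(s)$. The vector $s^{-1}\bigl(w_0(sb)-w_0(s)\bigr)$ is $\Lambda$-invariant in $s$, so it is bounded when $b$ ranges over a compact set. For such $b$, we therefore have
$$\bigl\langle se_+,\,w_0(sa_tb)-w_0(sa_t)\bigr\rangle=O(e^{-t}),$$
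uniformly in $s$. Taking $b\in a_{[0,1]}$ shows that the hyperplanes $w_0(sa_t)+(se_+)^\perp$ converge as $t\to+\infty$, and that the limit is continuous in $s$. For $p\in P$, the elements $b=a_{-t}pa_t$ are bounded for $t\ge0$, so the limit depends only on $\xi=\K se_+$. Call it $\Pi(\xi)$. Then $\Pi(\lambda\xi)=\lambda*\Pi(\xi)$.

Let $w(s)$ be the point where $\Pi(\K se_+)$ meets the line $w_0(s)+\K se_-$. Define
$$F(v,s,g')=\bigl(v+w(s),s,g'\bigr)\qquad(v\in V,\ s\in S,\ g'\in V'\rtimes S').$$
This is a homeomorphism of $G$ with $F(\gamma g)=\alpha(\gamma)F(g)$. It maps the coset corresponding to $v+\xi^\perp$ onto the one corresponding to $v+\Pi(\xi)$. So it induces an equivalence.

\begin{step}
The map $\Pi$ is not $C^1$.
\end{step}
Suppose it is. For a nonzero null vector $x$, let $h(x)=\langle x,v\rangle$, where $v\in\Pi(\K x)$. Then $h$ is a $C^1$ function on the null cone, $\K$-homogeneous of degree one, and $h(\lambda x)=h(x)+\langle\lambda x,z(\lambda)\rangle$. The space $x^\perp$ is tangent to the cone at $x$. Let $\ell(\K x)$ be the set of $v\in V$ such that $\langle\,\cdot\,,v\rangle$ agrees on $x^\perp$ with the $\K$-linear part of $dh_x$. Thus $\ell(\xi)$ is an affine line with direction $\xi$. It depends continuously on $\xi$, and $\ell(\lambda\xi)=\lambda*\ell(\xi)$. Define
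$$d(s)=s^{-1}\bigl(\ell(\K se_+)-\ell(\K se_-)\bigr)\in V/(\K e_++\K e_-).$$
This is a continuous function on $\Lambda\backslash S$, and $d(sm)=m^{-1}d(s)$ whenever $m$ preserves both lines $\K e_\pm$. In particular, $d$ is invariant under the ergodic flow $a_t$, so it is constant. Its value is fixed by all such $m$. These act as $\SO(n-1)$ or $\mathrm U(n-1)$, with no nonzero fixed vector. So $d=0$, which means that any two of the lines $\ell(\xi)$ meet.

Let $v_0$ be the point where $\ell(\K e_+)$ and $\ell(\K e_-)$ meet. If $\xi\not\subset\K e_++\K e_-$, then $\ell(\xi)$ meets the plane of these two lines at most once, so it passes through $v_0$. By continuity, all of the lines pass through $v_0$. Hence $\lambda*v_0=v_0$ for every $\lambda$. So $z$ is a coboundary, a contradiction.
\end{proof}

\section{Solvmanifolds without a dense leaf}

\begin{eg}\label{flat}
Let $G_i=\C\rtimes\R$, let $X_i=\R\subset\C$, and let $\Gamma_i=\Lambda_i\times2\pi\mathbb Z$, where $\Lambda_i$ is a lattice in $\C$. Then $\fol_i$ is the orbit foliation of the geodesic flow of the flat torus $\C/\Lambda_i$. A real-linear map taking $\Lambda_1$ to $\Lambda_2$ induces an equivalence. No nontrivial compact torus of automorphisms preserves $X_i$, so every twisted affine map is affine. An affine equivalence exists only if $\Lambda_1$ and $\Lambda_2$ are similar.
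\end{eg}

For Theorem~\ref{nodense}, we return to the divergence method, in the following form.

\begin{prop}[{\cite[Prop.~2.6]{BW}}]\label{diverge}
Let $R$ be a simply connected, solvable Lie group such that $\ov{\Ad R}$ has no nontrivial compact subgroup. If $Y$ and $Y'$ are connected Lie subgroups, and $Y\subset Y'K$ for a compact set $K$, then $Y\subset Y'$.
\end{prop}

We also use the nonelliptic parts of \cite{W1,BW}. Let $X$ be a connected, solvable Lie subgroup of $\GL_n(\R)$, and let $T_X$ be a maximal compact torus of $\ov X$. The group $XT_X$ does not depend on the torus. Its elements with only positive eigenvalues form a connected normal subgroup $X^+$, and $XT_X=X^+\rtimes T_X$. The group $X^+$ is triangularizable over $\R$. So it satisfies the hypothesis of Proposition~\ref{diverge}, and its exponential map is a diffeomorphism.

\begin{proof}[Proof of Theorem~\ref{nodense}]
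Realize each $G_i$ as a closed linear group, and let $F$ and $\alpha$ be a lift of $f$ and the associated homomorphism. Let $W_i$ be the identity component of the normalizer of $X_i^+$ in $G_i$, so $X_i\subset W_i$. Choose $T_{X_i}\subset T_{W_i}\subset T_{G_i}$, and put $\hat G_i=G_iT_{G_i}$ and $R_i=G_i^+$. Both $G_i$ and $R_i$ act simply transitively on $\hat G_i/T_{G_i}$. Identify this space with $G_i$, and give it a $\hat G_i$-invariant Riemannian metric. For $g\in G_i$, put
$$Y_i(g)=gX_i^+g^{-1},\qquad N_i(g)=gW_i^+g^{-1}.$$
These are subgroups of $R_i$, and the first is normal in the second. Because the tori are nested,
$$gX_i=Y_i(g)\cdot g\qquad\text{and}\qquad gW_i=N_i(g)\cdot g .$$
The cosets of $W_i$ are the components of the level sets of $Y_i$. Thus $Y_i$ defines an analytic immersion of $G_i/W_i$ in a Grassmannian of $\Lie r_i$.

\begin{step}
There are a homomorphism $k\colon R_1\to R_2$ and an $\alpha$-equivariant map $\kappa\colon G_1\to G_2$ with $\kappa(r\cdot g)=k(r)\cdot\kappa(g)$ for $r\in R_1$. If $f$ is an equivalence, then $k$ is an isomorphism.
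\end{step}
This is an algebraic hull argument; compare \cite{W2,Baues}. Let $\Gamma$ be the graph of $\alpha$, and let $H=\ov\Gamma$. The commutator subgroup of $\Gamma\cap H$ is discrete and Zariski dense in the unipotent group $[H,H]$, so it is cocompact in $H^\flat$. Let $L\subset H$ be the preimage of the span of $\Gamma\cap H$ in $H/H^\flat$. Then $\Gamma$ normalizes $L$, and is cocompact in the finite extension $\hat L=\Gamma L$. Since $\ov{G_i}/\hat G_i$ is a vector group, the projection $p_i$ maps $\hat L$ into $\hat G_i$.

We have $\hat L=L^+C$, where $C$ is a maximal compact subgroup, and $p_i(L^+)\subset R_i$. The map $p_1\colon\hat L\to\hat G_1$ is proper with cocompact image, because this is true of its restriction to $\Gamma$. Hence $p_1\colon L^+\to R_1$ is an isomorphism. The same holds for $p_2$ if $f$ is an equivalence. Choose points $o_i\in G_i$ fixed by the compact groups $p_i(C)$. Put $k=p_2\circ(p_1|_{L^+})^{-1}$ and $\kappa(r\cdot o_1)=k(r)\cdot o_2$. Then $\kappa$ is $\hat L$-equivariant.

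\begin{step}\label{s-div}
For every $g$, the map $k$ takes $Y_1(g)$ isomorphically onto $Y_2(F(g))$, and takes $N_1(g)$ into $N_2(F(g))$. Moreover, $F$ induces an analytic map $\bar F\colon G_1/W_1\to G_2/W_2$.
\end{step}
Since $M_1$ is compact, $F$ and $\kappa$ are a bounded distance apart. As $F$ maps $gX_1$ homeomorphically onto $F(g)X_2$, the restriction of $\kappa$ to $gX_1$ is proper. So the kernel of $k$ on $Y_1(g)$ is compact, and hence trivial. Also, the orbits $k(Y_1(g))\cdot\kappa(g)$ and $Y_2(F(g))\cdot F(g)$ are at finite Hausdorff distance. Proposition~\ref{diverge} gives
$$Y_2\bigl(F(g)\bigr)=k\bigl(Y_1(g)\bigr).$$
The right side is constant on $gW_1$, so $F(gW_1)\subset F(g)W_2$. A second application of Proposition~\ref{diverge} gives $k(N_1(g))\subset N_2(F(g))$. Finally, $\bar F$ is continuous, and its composition with the analytic immersion $Y_2$ is analytic, by the displayed equation. So $\bar F$ is analytic.

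\begin{step}
Construction of $c$.
\end{step}
Let $\Lie r_2=\Lie r^0\supset\dots\supset\Lie r^{m+1}=0$ be the derived series. The metric at a point $y\in G_2$ gives an inner product on $\Lie r_2$. For a connected subgroup $N$ of $R_2$, let $\Lie w_j$ be the orthogonal complement of $(\Lie n\cap\Lie r^j)+\Lie r^{j+1}$ in $\Lie r^j$, and put
$$\Sigma(N,y)=\exp(\Lie w_m)\cdots\exp(\Lie w_0)\cdot y .$$
If $R^j$ is the subgroup with Lie algebra $\Lie r^j$, then $\exp\Lie w_j$ is a cross section for the vector group $NR^{j+1}\backslash NR^j$. So the action map $N\times\Sigma(N,y)\to G_2$ is an analytic diffeomorphism. The construction is natural:
$$h\cdot\Sigma(N,y)=\Sigma(hNh^{-1},h\cdot y)\qquad\text{for $h\in\hat G_2$.}$$
For $N=N_2(g')$, the dimensions of the $\Lie n\cap\Lie r^j$ are independent of $g'$, so the $\Lie w_j$ depend analytically on $(g',y)$.

Let $\cover c(g)$ be the point where the orbit $F(g)W_2$ of $N_2(F(g))$ meets the slice $\Sigma\bigl(N_2(F(g)),\kappa(g)\bigr)$. It depends only on $\bar F(gW_1)$ and $\kappa(g)$, so $\cover c$ is analytic. By naturality and Step~\ref{s-div}, it is $\alpha$-equivariant, and
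$$\cover c(n\cdot g)=k(n)\cdot\cover c(g)\qquad\text{for $n\in N_1(g)$.}$$
Since $Y_2(\cover c(g))=Y_2(F(g))$, it follows that $\cover c$ maps each coset of $X_1$ diffeomorphically onto a coset of $X_2$. So it induces an analytic leafwise covering $c$.

If $f$ is an equivalence, then Step~\ref{s-div} also applies to $F^{-1}$ and $k^{-1}$. So $\bar F$ is a diffeomorphism, and $k(N_1(g))=N_2(F(g))$. Then $\cover c$ covers $\bar F$ and is a diffeomorphism on each fiber. Hence $\cover c$ and $c$ are diffeomorphisms.

\begin{step}
The maps $f$ and $c$ are homotopic through foliation-preserving maps.
\end{step}
Write $F(g)=n(g)\cdot\cover c(g)$, with $n(g)\in N_2(F(g))$, and put
$$F_s(g)=\exp\bigl(s\log n(g)\bigr)\cdot\cover c(g)\qquad(0\le s\le1).$$
This is an $\alpha$-equivariant homotopy from $\cover c$ to $F$. Let $g$ vary in a coset of $X_1$. Then the groups $Y=Y_2(F(g))$ and $N=N_2(F(g))$ are constant, and each of $F(g)$ and $\cover c(g)$ stays in one $Y$-orbit. So the class of $n(g)$ in $N/Y$ is constant. The exponential map of $N/Y$ is bijective, so the class of $\exp(s\log n(g))$ is constant too. Hence $F_s(g)$ stays in one $Y$-orbit inside $F(g)W_2$, and such an orbit is a coset of $X_2$.
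\end{proof}

\begin{thebibliography}{BFGW}

\bibitem[BFGW]{BFGW} U.~Bader, A.~Furman, A.~Gorodnik, and B.~Weiss, \emph{Rigidity of group actions on homogeneous spaces, III}, Duke Math. J. \textbf{164} (2015), 115--155.

\bibitem[Ba]{Baues} O.~Baues, \emph{Infra-solvmanifolds and rigidity of subgroups in solvable linear algebraic groups}, Topology \textbf{43} (2004), 903--924.

\bibitem[Be]{Ben} D.~Benardete, \emph{Topological equivalence of flows on homogeneous spaces, and divergence of one-parameter subgroups of Lie groups}, Trans. Amer. Math. Soc. \textbf{306} (1988), 499--527.

\bibitem[BW]{BW} H.~Bernstein and D.~Witte Morris, \emph{Foliation-preserving maps between solvmanifolds}, Geom. Dedicata \textbf{102} (2003), 91--107. Numbering follows arXiv:math/9802133.

\bibitem[BoW]{BoW} A.~Borel and N.~Wallach, \emph{Continuous Cohomology, Discrete Subgroups, and Representations of Reductive Groups}, Princeton Univ. Press, 1980.

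\bibitem[BM]{BM} M.~Burger and N.~Monod, \emph{Continuous bounded cohomology and applications to rigidity theory}, Geom. Funct. Anal. \textbf{12} (2002), 219--280.

\bibitem[D]{Dani} S.~G.~Dani, \emph{On ergodic quasi-invariant measures of group automorphism}, Israel J. Math. \textbf{43} (1982), 62--74.

\bibitem[FH]{FH} D.~Fisher and T.~Hitchman, \emph{Strengthening Kazhdan's property \textup{(T)} by Bochner methods}, Geom. Dedicata \textbf{160} (2012); arXiv:math/0609663.

\bibitem[GLM]{GLM} W.~Goldman, F.~Labourie, and G.~Margulis, \emph{Proper affine actions and geodesic flows of hyperbolic surfaces}, Ann. of Math. \textbf{170} (2009), 1051--1083.

\bibitem[GW]{GW} A.~Guichardet and D.~Wigner, \emph{Sur la cohomologie r\'eelle des groupes de Lie simples r\'eels}, Ann. Sci. \'Ecole Norm. Sup. \textbf{11} (1978), 277--292.

\bibitem[H]{Hoch} G.~Hochschild, \emph{The Structure of Lie Groups}, Holden-Day, 1965.

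\bibitem[JM]{JM} D.~Johnson and J.~Millson, \emph{Deformation spaces associated to compact hyperbolic manifolds}, in: Discrete Groups in Geometry and Analysis, Birkh\"auser, 1987, 48--106.

\bibitem[Ma]{Mar} G.~A.~Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem[Me]{Mess} G.~Mess, \emph{Lorentz spacetimes of constant curvature}, Geom. Dedicata \textbf{126} (2007), 3--45.

\bibitem[Moo]{Moore} C.~C.~Moore, \emph{The Mautner phenomenon for general unitary representations}, Pacific J. Math. \textbf{86} (1980), 155--169.

\bibitem[Mos]{Mos} G.~D.~Mostow, \emph{Strong Rigidity of Locally Symmetric Spaces}, Princeton Univ. Press, 1973.

\bibitem[P]{Pra} G.~Prasad, \emph{Strong rigidity of $\mathbb Q$-rank $1$ lattices}, Invent. Math. \textbf{21} (1973), 255--286.

\bibitem[R]{Rag} M.~S.~Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.

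\bibitem[W1]{W1} D.~Witte, \emph{Topological equivalence of foliations of homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{317} (1990), 143--166.

\bibitem[W2]{W2} D.~Witte, \emph{Superrigidity of lattices in solvable Lie groups}, Invent. Math. \textbf{122} (1995), 147--193.

\end{thebibliography}

\end{document}
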